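\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{A Short Proof that the Stochastic Canadian Traveler Problem is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic Canadian traveler problem (CTP), one must reach a target at
minimum expected cost in a graph whose edges are blocked independently at random
and can be inspected only from their endpoints. Fried, Shimony, Benbassat and
Wenner (2013) proved that the problem is PSPACE-complete, using nested baiting and
observation gadgets.

We give a short proof without these gadgets. We take the classical graph for
Generalized Geography, leave its edges undirected, and choose costs under which an
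optimal traveler obeys the rules of that game. The reduction has linear size, uses
only the edge costs $0$, $5$, $6$ and $12$, and every uncertain edge has cost $0$
and blocking probability $1/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{stochastic Canadian traveler problem} (CTP) \cite{PY}
consists of an undirected graph $G=(V,E)$ with a source $s$ and a target $t$. Each
edge has a non-negative rational cost and a rational blocking probability. Before
the trip, the edges are blocked independently with these probabilities; the
outcome is called the \emph{weather}. The traveler starts at $s$, sees the states
of the edges incident on each vertex he visits, and pays for every traversal of an
open edge. We assume that some path from $s$ to $t$ is never blocked. A
\emph{policy} $\pi$ chooses the next edge as a function of the history, and must
reach $t$ in every possible weather. Its expected cost is denoted by $C(\pi)$. The
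decision problem asks, given a rational $B$, whether some policy has
$C(\pi)\le B$.

Papadimitriou and Yannakakis \cite{PY} proved that the stochastic problem is
\#P-hard and solvable in polynomial space. Fried, Shimony, Benbassat and Wenner
\cite{FSBW} closed the gap by proving PSPACE-hardness, even of finding the optimal
first action. (They also mention a preliminary unpublished proof by Wenner, which
we have not seen.) Their traveler observes clause edges while choosing a truth
assignment, and uses these observations in a final exam. Keeping him on the
intended course takes baiting gadgets, observation gadgets built from them, and a
section of guards. The threshold cost is then obtained from a system of
recurrences.

We prove the same theorem by a different mechanism. The traveler can always give
up and pay $12$. Alternatively he can pay $6$ to move to a new location, where with
probability $1/2$ he finds a free edge to $t$. This is a fair bet, whereas moving to
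a location already visited is a clear loss, so his walk is self-avoiding. A single
kind of move costs $5$ instead of $6$, and he can make it only through a clause that
his walk has satisfied. Since all other moves are fair, his expected cost is exactly
$12$ minus the probability of making that move.

Several ingredients are borrowed. The chain of diamonds, with clause vertices
joined back to the literals, comes from the hardness proofs for Generalized
Geography by Schaefer \cite{Sch} and by Lichtenstein and Sipser \cite{LS}. Letting
chance play the universal variables goes back to Papadimitriou \cite{Pap}. From
\cite{FSBW} we take the free shortcuts with blocking probability $1/2$, which drive
their baiting gadget, the use of two random edges per universal variable, the
default edge $(s,t)$, and some terminology. A hidden cheap edge to the target also
serves as a reason to visit new vertices in the NP-hardness proof of
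Polychronopoulos and Tsitsiklis \cite{PT} for dependent costs. The only result that
we use without proof is the PSPACE-completeness of QSAT.

\section{Complexity of CTP}\label{sec:main}

\begin{theorem}\label{thm:main}
CTP is PSPACE-complete. It remains so when all costs lie in $\{0,5,6,12\}$ and every
uncertain edge has cost $0$ and blocking probability $1/2$. Finding the first action
of an optimal policy for a CTP instance is also PSPACE-hard.
\end{theorem}

Membership in PSPACE and the existence of optimal policies follow from a standard
recursion, given in Appendix~\ref{app:space}. For hardness we reduce from QSAT, the
PSPACE-complete problem \cite{SM} of deciding the truth of a formula
\[
\Phi=\exists x_1\forall x_2\cdots\exists x_{n-1}\forall x_n\;(K_1\wedge\dots\wedge K_m),
\]
where $n\ge 2$ is even, $m\ge 1$, and each clause $K_j$ is a disjunction of literals.
As usual, $\Phi$ is viewed as a game in which two players set the variables in
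order. If $\Phi$ is true, the existential player has a strategy that satisfies all
clauses. Otherwise the universal player has a strategy that falsifies some clause.

Section~\ref{sec:graph} describes the graph, Section~\ref{sec:reasonable} restricts
the policies that need to be considered, and Section~\ref{sec:proof} computes their
cost.

\subsection{CTP-graph Construction}\label{sec:graph}

Besides $t$, the graph $G_\Phi$ has two kinds of vertices (see
Fig.~\ref{fig:graph}):
\begin{itemize}
\item \emph{sites}: the \emph{hubs} $s=v_0,v_1,\dots,v_n$, and the $2n$
\emph{literals} $x_i,\bar x_i$;
\item \emph{gates}: a gate $g_\ell$ for each of the $n$ literals $\ell$ of universal
variables, and a \emph{clause gate} $c_j$ for each clause $K_j$.
\end{itemize}
Table~\ref{tab:edges} lists all the edges. It contains one parameter $h\in[10,12]$,
which equals $12$ except in the statement about the first action.

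\begin{table}[ht]
\centering
\caption{The edges of $G_\Phi$. In the first four rows, $\ell\in\{x_i,\bar x_i\}$.}
\label{tab:edges}
\medskip
\begin{tabular}{|l|l|c|c|}\hline
Edge & Present for & Cost & Blocking prob.\\ \hline
$(v_{i-1},\ell)$ & existential $x_i$ & $6$ & $0$\\
$(v_{i-1},g_\ell)$, a \emph{gate edge} & universal $x_i$ & $0$ & $1/2$\\
$(g_\ell,\ell)$ & universal $x_i$ & $6$ & $0$\\
$(\ell,v_i)$ & every $x_i$ & $6$ & $0$\\ \hline
$(v_n,c_j)$, a \emph{gate edge} & every clause $K_j$ & $0$ & $1/2$\\
$(c_j,\bar\ell)$ & every literal $\ell$ of $K_j$ & $5$ & $0$\\ \hline
$(y,t)$, a \emph{shortcut} & every site $y\ne s$ & $0$ & $1/2$\\
$(y,t)$, a \emph{default edge} & every site $y\ne s$ & $12$ & $0$\\
$(s,t)$, a \emph{default edge} & & $h$ & $0$\\ \hline
\end{tabular}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.35,
  site/.style={circle,draw,minimum size=7.5mm,inner sep=0pt},
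  gate/.style={rectangle,draw,minimum size=6mm,inner sep=2pt},
  cost/.style={fill=white,inner sep=1.5pt,font=\footnotesize}]
\node[site] (v0) at (0,0) {$s$};
\node[site] (a1) at (1.5,1) {$x_1$};
\node[site] (b1) at (1.5,-1) {$\bar x_1$};
\node[site] (v1) at (3,0) {$v_1$};
\node[gate] (ga) at (4.2,1) {$g_{x_2}$};
\node[gate] (gb) at (4.2,-1) {$g_{\bar x_2}$};
\node[site] (a2) at (6,1) {$x_2$};
\node[site] (b2) at (6,-1) {$\bar x_2$};
\node[site] (v2) at (7.5,0) {$v_2$};
\node[gate] (c1) at (7.5,2.4) {$c_1$};
\node[gate] (c2) at (7.5,-2.4) {$c_2$};
\foreach \p/\q in {v0/a1,v0/b1,a1/v1,b1/v1,ga/a2,gb/b2,a2/v2,b2/v2}
  \draw (\p) -- node[cost] {6} (\q);
\foreach \p/\q in {v1/ga,v1/gb,v2/c1,v2/c2}
  \draw[dashed] (\p) -- (\q);
\draw (c1) -- node[cost] {5} (a2);
\draw (c2) -- node[cost] {5} (b2);
\draw (c1) to[bend right=15] node[cost] {5} (a1);
\draw (c2) to[bend left=15] node[cost] {5} (b1);
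\end{tikzpicture}
\caption{$G_\Phi$ for
$\Phi=\exists x_1\forall x_2\,(\bar x_1\vee\bar x_2)\wedge(x_1\vee x_2)$, with $t$
and its edges omitted. Circles are sites and boxes are gates. The dashed edges are
the gate edges.}
\label{fig:graph}
\end{figure}

Each gate is attached to exactly one hub, by its gate edge, and we call the gate
\emph{open} if that edge is open. All its other neighbors are literals. Note that
$c_j$ is adjacent to the \emph{negations} of the literals of $K_j$. If parallel
edges are unwanted, each default edge with $y\ne s$ can be subdivided into two
always open edges of costs $12$ and $0$, which has no effect on the problem.

\subsection{Reasonable Policies}\label{sec:reasonable}

Call a policy for $G_\Phi$ \emph{reasonable} if, in every weather,
\begin{itemize}
\item[(R1)] it takes a shortcut as soon as it finds one open,
\item[(R2)] it never enters a gate from a literal, and
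\item[(R3)] it never visits a site twice.
\end{itemize}

\begin{claim}\label{clm:reasonable}
For every optimal policy there is a reasonable optimal policy with the same first
action.
\end{claim}

\begin{proof}
Let $\pi$ be optimal. We may assume (R1), as an open shortcut ends the trip for
free. We may also delete every trip from a hub to a gate and straight back, since it
reveals nothing. These changes preserve the first action, because $s$ has neither a
shortcut nor a gate. We show that $\pi$ now satisfies (R2) and (R3).

A \emph{hop} is the part of a walk from one visit to a site to the next visit to a
site. It consists of one edge, or of two edges through a gate. Every hop of $\pi$
costs at least $5$, and a hop from a literal through a gate to a literal (possibly
the same one) costs at least $10$.

A \emph{stop} is a history of $\pi$ that ends at a site with no open shortcut. By
(R1), every hop starts at a stop, and a hop to a visited site always leads to another
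stop. A hop to a new site leads to a stop with probability $1/2$, since the shortcut
there is independent of everything seen before. We assert that the expected
remaining cost $R$ at every stop satisfies
\begin{equation}\label{eq:bounds}
10\le R\le 12 .
\end{equation}
The upper bound holds because $\pi$ is optimal and a default edge is available. The
lower bound follows by backward induction over the finitely many stops: a default
edge costs at least $10$, and a hop gives $R\ge 5+\frac12\cdot 10=10$.

Call a hop \emph{bad} if it ends at a visited site or costs at least $10$.
Conditioned on the next hop, the expected remaining cost at a stop is always at
least $10$. If that hop is bad, it is at least
$\min\{5+10,\;10+\frac12\cdot10\}=15$. Since $\frac12(10+15)>12$, we conclude
from~\eqref{eq:bounds} that
\begin{equation}\label{eq:bad}
\text{at no stop does $\pi$ continue with a bad hop with probability $1/2$ or more.}
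\end{equation}

Suppose that (R2) fails in some weather, and consider the first stop at which $\pi$
leaves a literal for a gate $g$. This hop is bad unless it continues to the hub of
$g$ and that hub is new. But if the hub is new, then $g$ is new as well, by the choice
of the stop. In that case the gate edge of $g$ has not been seen, and it is blocked
with probability $1/2$. So the hop is bad with probability at least $1/2$,
contradicting~\eqref{eq:bad}.

By (R2), nothing is learned in the middle of a hop, so the end of each hop is
determined at the stop where it starts. By~\eqref{eq:bad}, that end is a new site.
This proves (R3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A \emph{pattern} is one of the $2^{n+m}$ equally likely assignments of states to the
gate edges. The \emph{route} of a reasonable policy $\pi$ in a pattern is the walk
that $\pi$ makes when, in addition, all shortcuts are blocked. By (R1), in any weather
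with this pattern, $\pi$ follows the route until it meets an open shortcut. We say
that $\pi$ \emph{wins} the pattern if the route passes through a clause gate, and we
let $W(\pi)$ be the number of patterns that $\pi$ wins.

By (R2), a clause gate can be entered only from $v_n$, and by (R3) this happens at
most once. Every other hop costs $6$ and joins a literal of some $x_i$ with $v_{i-1}$
or $v_i$. As no site is repeated, the sites of a winning route therefore begin with
\begin{equation}\label{eq:route}
v_0,\ \ell_1,\ v_1,\ \ell_2,\ \dots,\ \ell_n,\ v_n,
\qquad \ell_i\in\{x_i,\bar x_i\},
\end{equation}
and hop number $2n+1$ passes through a clause gate at cost $5$. We read
\eqref{eq:route} as the assignment that makes $\ell_1,\dots,\ell_n$ true. At the end
of \eqref{eq:route},
\begin{equation}\label{eq:sat}
\text{$c_j$ is adjacent to an unvisited literal if and only if $K_j$ is satisfied.}
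\end{equation}

\begin{claim}\label{clm:cost}
Let $\varepsilon=2^{-(3n+m)}$. If $\pi$ is reasonable and its first action is not
$(s,t)$, then $C(\pi)=12-\varepsilon\,W(\pi)$.
\end{claim}

\begin{proof}
Fix a pattern. No edge at $s$ is uncertain, so the first action is the same in all
patterns. Hence the route consists of $k\ge1$ hops to new sites, of costs
$w_1,\dots,w_k$, followed by a default edge of cost $12$. Given the pattern, hop $i$
is made with probability $2^{1-i}$, and the default edge is used with probability
$2^{-k}$. The conditional expected cost is thus
\[
\sum_{i=1}^k 2^{1-i}w_i+2^{-k}\cdot 12\;=\;12-\sum_{i=1}^k 2^{1-i}(6-w_i).
\]
This equals $12-2^{-2n}$ if $\pi$ wins the pattern, and $12$ otherwise. Now average
over the patterns.
\end{proof}

Call a pattern \emph{passable} if every universal variable has an open gate and some
clause gate is open. The number of passable patterns is $N=3^{n/2}(2^m-1)$. By
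\eqref{eq:route}, only passable patterns can be won.

\begin{claim}\label{clm:game}
If $\Phi$ is true, then some reasonable policy has $W(\pi)=N$. If $\Phi$ is false,
then every reasonable policy has $W(\pi)\le N-1$.
\end{claim}

\begin{proof}
Let $\Phi$ be true. Consider the policy that takes any open shortcut it finds, and
otherwise advances as in \eqref{eq:route}. It chooses existential literals by a
winning strategy, and universal literals by taking any open gate. From $v_n$ it
passes through any open clause gate to an unvisited literal, which exists
by~\eqref{eq:sat}, and then takes the default edge. Whenever it needs an open gate
and finds none, it takes the default edge at once. This policy is reasonable and wins
every passable pattern.

Let $\Phi$ be false and let $\pi$ be reasonable. We build a passable pattern that
$\pi$ does not win, by running $\pi$ with all shortcuts blocked. By (R2), a gate edge
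is not seen before its hub is visited, so we may postpone fixing its state until
then. As long as $\pi$ advances as in \eqref{eq:route}, we open exactly one gate of
each universal variable, namely the one prescribed by the universal player's winning
strategy. If $\pi$ departs from \eqref{eq:route} before reaching $v_n$, it cannot
win, and we open all the gates not yet fixed. Otherwise it reaches $v_n$ with some
clause $K_j$ false, and we make $c_j$ the only open clause gate. By \eqref{eq:sat},
all neighbors of $c_j$ have been visited, so by (R3) $\pi$ does not enter it.
\end{proof}

Set $B=12-\varepsilon N$, and note that $11<B<12$. The graph has $4n+m+2$ vertices
and $B$ has $O(n+m)$ bits; both can be computed in polynomial time. By Claims
\ref{clm:reasonable}--\ref{clm:game}:
\begin{itemize}
\item if $\Phi$ is true, the optimal cost is at most $B$;
\item if $\Phi$ is false, every optimal policy either begins with $(s,t)$ and costs
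$h$, or costs at least $B+\varepsilon$.
\end{itemize}
With $h=12$, the optimal cost is at most $B$ if and only if $\Phi$ is true, and the
instance has the restricted form stated in the theorem. With $h=B+\varepsilon/2$, no
optimal policy begins with $(s,t)$ if $\Phi$ is true, and every optimal policy does
if $\Phi$ is false. This proves Theorem~\ref{thm:main}. \qed

\medskip

Fried et al.\ draw three corollaries from their construction. Two of them, hardness
of computing the optimal cost and hardness when all uncertain edges have cost $0$ and
blocking probability $1/2$, are contained in Theorem~\ref{thm:main}. The third also
follows from our graph.

\begin{corollary}
CTP on directed graphs with independent edges is PSPACE-complete.
\end{corollary}

\begin{proof}
Take $h=12$ and direct each edge as it is written in Table~\ref{tab:edges}. This
cannot lower the optimal cost. The policy given in Claim~\ref{clm:game} for a true
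formula uses and inspects only edges that leave its current vertex, so it remains
available and still costs $B$. Appendix~\ref{app:space} applies to directed graphs
as well.
\end{proof}

\section{Discussion}

The main obstacle in an undirected reduction is that the edges between clauses and
literals can be used too early, and in the wrong direction. In \cite{FSBW} this is
prevented by the observation gadgets and the guard edges. Here it is prevented by the
same random edge that selects the clause to be tested. That edge is visible from
$v_n$ but not from a literal, and a traveler who enters the gate without having seen
it expects to pay at least $12.5$, when he could leave for $12$.

As in \cite{FSBW}, the gap between true and false formulas is exponentially small, so
the proof does not give hardness of approximation within a constant factor. Nor does
it address restricted topologies. In that direction, van Ee and Sitters \cite{ES}
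proved that CTP is NP-hard on series-parallel graphs.

\appendix
\section{Membership in PSPACE}\label{app:space}

The upper bound is due to \cite{PY}; we include a proof for completeness. A
\emph{state} $(S,\tau,v)$ consists of the set $S$ of visited vertices, the record
$\tau$ of which edges seen from $S$ are open, and the current vertex $v\in S$. For
$u\notin S$, let $d(v,u)$ be the least cost of an open path from $v$ to $u$ whose
other vertices all lie in $S$, or $\infty$ if there is none. It can be computed from
the state in polynomial time. Define $F(S,\tau,t)=0$ and, for $t\notin S$,
\[
F(S,\tau,v)=\min_{u\notin S}\Big(d(v,u)+\sum_{\tau'}\Pr[\tau'\mid\tau]\,
F(S\cup\{u\},\tau',u)\Big),
\]
where $\tau'$ ranges over the positive-probability extensions of $\tau$ to the edges
first seen at $u$.

The traveler learns nothing until he reaches a new vertex, so he can do no better
than to choose that vertex and go there by a cheapest path. By induction on
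$|V\setminus S|$, the value $F$ is the minimum expected remaining cost, and when
finite it is attained by a policy. The optimal cost of the instance is the expectation
of $F(\{s\},\tau,s)$ over the states $\tau$ of the edges seen at $s$.

The recursion has depth at most $|V|$, and the choices of $u$ and $\tau'$ can be
enumerated one at a time. Let $Q$ be the product of the denominators of all costs and
probabilities in the input. Every finite value or partial sum that occurs is a sum of
terms, each of which is the cost of a walk multiplied by probabilities of states of
distinct edges. Hence it is an integer multiple of $1/Q$. It is also at most $|V|^2$
times the largest edge cost, since these walks have at most $|V|^2$ edges and their
probabilities sum to at most $1$. All the numbers thus have polynomially many bits, and
the optimal cost can be computed exactly in polynomial space. \qed

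\end{document}
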